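\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\id{\operatorname{id}}
\def\p{\partial}
\def\wt{\widetilde}

\begin{document}
\title[Relative framing for arbitrary plane fields]
{Relative framing of knots transverse to an arbitrary plane field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relative framing is a continuous choice of framings for the curves in a component $\T$ of the space of curves transverse to a plane field $C$ on a $3$-manifold $M$. The obstruction to its existence is an integer $m_\T$. Chernov proved that $m_\T=0$ if the Euler class of $C$ is torsion, if $M$ is closed, irreducible and atoroidal, or if $C$ is a tight contact structure.

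We compute $m_\T$ for every $M$, $C$ and $\T$, and so obtain a necessary and sufficient condition. The difficulty comes from the complete integral surfaces of $C$, for which the usual $h$-principle breaks down. We prove an $h$-principle relative to these surfaces. We also show that relative framings exist for every oriented foliation of a closed oriented $3$-manifold, whatever its Euler class, except for the foliation of $S^2\times S^1$ by spheres.
\end{abstract}

\maketitle

\section{Introduction}
All manifolds and plane fields below are $C^\infty$. We fix a connected oriented $3$-manifold $M$ without boundary, compact or not, and an oriented plane field $C=\ker\alpha$ with Euler class $e_C\in H^2(M)$. No condition is put on $\alpha\wedge d\alpha$.

A smooth path $\gamma$ is {\em positive\/} if $\alpha(\gamma')>0$ and {\em horizontal\/} if $\alpha(\gamma')=0$. We use the same words for vector fields. A {\em transverse curve\/} is a map $\gamma$ of $S^1=\R/\Z$ to $M$ with $\alpha(\gamma')$ nowhere zero, and a {\em transverse knot\/} is an embedded one.

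The normal bundle of a transverse curve is $\gamma^*C$, so a trivialization of $C$ frames all transverse knots at once. Chernov~\cite{Chernov} found a substitute that often survives when $e_C\neq0$. A {\em relative framing\/} on a component $\T$ of the space of transverse curves is a continuous choice of a homotopy class of framings for every curve of $\T$. It turns transverse knot types into framed knot types. The main theorem of~\cite{Chernov}, Theorem~2.3.1, gives a relative framing on every $\T$ in three cases: $e_C$ is torsion; $M$ is closed, irreducible and atoroidal; $C$ is a tight contact structure. The same list, with coverings of tight manifolds added, appears in the later works of Cahn and Chernov~\cite{CahnChernov} and of Cahn, Chatterjee and Chernov~\cite{CCC}. In all these cases $e_C$ vanishes on every singular torus, and transversality is not used.

When exactly does a relative framing exist? For a contact structure, Gromov's $h$-principle~\cite{Gromov} reduces this to a question about the free loop space of $M$. The answer is then a routine computation, whose Legendrian counterparts are in~\cite{ChernovLegendrian} and~\cite{CahnChernov}. The reduction also applies to bracket-generating fields, by the $h$-principles of del Pino and Shin~\cite{PinoShin} and Bhowmick~\cite{Bhowmick}; see also Mart\'\i nez-Aguinaga and del Pino~\cite{MP}. It does not apply in general. For instance, positive curves can cross a closed integral surface in only one direction.

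We answer the question for all plane fields. The complete integral surfaces of $C$ form a lamination $\Lambda$. We call its leaves and the components of $M\setminus\Lambda$ the {\em strata.\/} Theorem~\ref{hprinciple} says that, up to weak homotopy equivalence, transversality has to be imposed only along $\Lambda$. From this we derive our main result, Theorem~\ref{main}: for any $\gamma\in\T$ the obstruction to a relative framing is
$$m_\T=\gcd\{e_C([S]),\ e_C(\gamma\wedge z)\}.$$
Here $S$ runs over the embedded spheres in the strata met by $\gamma$. The tori $\gamma\wedge z$ are indexed by an analogue of the centralizer of $\gamma$, made of homotopy classes of paths in the strata. When $\Lambda$ is essential, this analogue is an explicit subgroup of $\pi_1(M)$, see Theorem~\ref{groups}.

At the two extremes the answer is especially simple. If $\Lambda=\emptyset$, relative framings exist on all components exactly when $e_C$ vanishes on embedded spheres and tori (Corollary~\ref{all}). If $\Lambda=M$ and $M$ is closed, they always exist, unless $C$ is the foliation of $S^2\times S^1$ by spheres (Theorem~\ref{foliation}). The examples in~\ref{examples} show that the answer is not determined by $(M,e_C)$, that the singular tori cannot in general be replaced by embedded ones, and that Theorem~\ref{foliation} fails for open manifolds.

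\section{Relative framing}
Let $\mathcal P$ be the space of positive closed curves with the $C^\infty$-topology. Since $\alpha$ may be replaced by $-\alpha$, it is enough to consider components $\T$ of $\mathcal P$.

\subsection{The covering $\mathcal F_\T\to\T$ and the number $m_\T$}
We recall the setting of~\cite[Section~2.2]{Chernov}. The pairs formed by a curve $\gamma\in\T$ and a homotopy class of nowhere zero sections of $\gamma^*C$ make up a $\Z$-covering $\mathcal F_\T\to\T$. A relative framing is a section of this covering.

After smoothing, a loop in $\T$ is a map $f:S^1\times S^1\to M$ with $f(s,\cdot)\in\T$ for all $s$. We say that it {\em sweeps\/} the class $[f]\in H_2(M)$. The swept classes form a subgroup $H(\T)$, the image of $\pi_1(\T)$. Define $m_\T\geq0$ by
$$e_C\bigl(H(\T)\bigr)=m_\T\Z .$$
By the obstruction-theoretic definition of the Euler class, the monodromy of the covering along $f$ is $\pm e_C([f])$. Hence a relative framing exists if and only if $m_\T=0$, and it exists modulo $m$ if and only if $m$ divides $m_\T$.

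\subsection{Strata of a plane field}
Write $\phi^s_X$ for the flow of a vector field $X$. Let $\mathcal G$ be the group generated by the flows of compactly supported horizontal vector fields.

\begin{defin}[of $\Lambda$]
Let $\Lambda$ be the set of $x\in M$ such that $\alpha\wedge d\alpha$ vanishes on the whole orbit $\mathcal Gx$. A smooth path $\gamma$ is {\em $\Lambda$-positive\/} if $\alpha(\gamma'(t))>0$ whenever $\gamma(t)\in\Lambda$.
\end{defin}

The set $\Lambda$ is closed and $\mathcal G$-invariant. It is empty for a contact structure and equals $M$ for a foliation. It is the union of the two-dimensional orbits of Sussmann~\cite{Sussmann}, and for confoliations it is known as the fully foliated part~\cite{ET},~\cite{Vogel}. The following facts are standard. The third is a form of Reeb stability.

\begin{lem}\label{strata}\leavevmode
\begin{description}
\item[1] $\Lambda$ is a lamination whose leaves are tangent to $C$.
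\item[2] Every horizontal path lies in one {\em stratum,} that is, in a leaf or in a component of $M\setminus\Lambda$.
\item[3] Let $L$ be a leaf. Let $B$ be a compact disk in its universal cover, or $B=L$ if $L$ is a sphere. Then the map $B\times\{0\}\to L$ extends to an immersion $B\times J\to M$, with $J$ an open interval, such that the vertical lines are positive, the preimage of $\Lambda$ is $B\times E$ for a closed set $E\subset J$, and each $B\times\{c\}$, $c\in E$, is mapped into a leaf.
\end{description}
\end{lem}

\begin{proof}
For horizontal $X$, the form $L_X\alpha=\iota_Xd\alpha$ is a multiple of $\alpha$ at the points of $\Lambda$. Thus $\mathcal G$ preserves $C|_\Lambda$. Take horizontal fields $X,Y$ spanning $C$ near $x\in\Lambda$, and a positive arc $\tau$ through $x$. In the chart $(x_1,x_2,c)\mapsto\phi_X^{x_1}\phi_Y^{x_2}(\tau(c))$ the set $\Lambda$ is a union of slices $c=\mathrm{const}$, and these slices are tangent to $C$. This proves~1.

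Along a horizontal path with given $x_1$ and $x_2$, the coordinate $c$ satisfies an ordinary differential equation. The slices contained in $\Lambda$ give constant solutions, so~2 follows from uniqueness of solutions.

For~3, immerse $B\times(-\epsilon,\epsilon)$ using the flow of a positive vector field. Cover $B$ by finitely many small disks. Over each of them a chart as above gives a function $c_i$ which vanishes on $B$, has positive vertical derivative, and is constant on the local leaves. Since $B$ is simply connected, $\Lambda$ has no holonomy along $B$. So, after composing the $c_i$ with germs of diffeomorphisms, we may assume that they agree on $\Lambda$ near $B$. Patch them by a partition of unity on $B$. The resulting function $c$ has positive vertical derivative and the same values on $\Lambda$. Take it as the new vertical coordinate.
\end{proof}

We call $B\times J$ a {\em box.\/} On $B\times E$ the form $\alpha$ is a positive multiple of $dc$. Paths and homotopies in a leaf are always continuous in the manifold topology of the leaf.

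\subsection{An $h$-principle relative to $\Lambda$}
The next Lemma uses conjugated flows, as does the proof of the orbit theorem in~\cite{Sussmann}.

\begin{lem}\label{flows}
Let $A\subset M\setminus\Lambda$ be compact. There are horizontal fields $X_1,\dots,X_q$ with compact supports in $M\setminus\Lambda$, and vectors $a,v\in\R^q$, such that the diffeomorphisms $G(u)=\phi_{X_q}^{u_q}\circ\dots\circ\phi_{X_1}^{u_1}$, $u\in\R^q$, have the following properties:
\begin{description}
\item[1] $G(\rho a)=\id$ for all $\rho\in\R$;
\item[2] the field $Z=\frac{d}{ds}\big|_{s=0}G(a+sv)$ satisfies $\alpha(Z)\geq0$ on $M$ and $\alpha(Z)>0$ on~$A$.
\end{description}
\end{lem}

\begin{proof}
Let $x\in A$. Some $\Phi=\phi^1_{Y_l}\circ\dots\circ\phi^1_{Y_1}\in\mathcal G$ takes $x$ to a point $y$ where $\alpha\wedge d\alpha\neq0$. The trajectory of $x$ misses $\Lambda$, so we may cut off the $Y_i$ to have compact supports in $M\setminus\Lambda$. We may also assume that $d\Phi(C_x)\neq C_{\Phi(x)}$. Otherwise we compose $\Phi$ with a short flow of a horizontal field $X$ supported near $y$ with $X(y)\neq0$; this works because $L_X\alpha$ is nonzero on $C_y$.

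Now choose a horizontal field $Y$, supported near $\Phi(x)$, such that $\alpha(\Phi^*Y)$ is nonnegative everywhere and positive at $x$. Take the list of fields $Y_1,\dots,Y_l,Y,Y_l,\dots,Y_1$ and put
$$a=(1,\dots,1,0,-1,\dots,-1),\qquad v=(0,\dots,0,1,0,\dots,0).$$
Then $G(\rho a)=\id$ and $G(a+sv)=\Phi^{-1}\phi_Y^s\Phi$, so $Z=\Phi^*Y$. This proves the Lemma for a neighborhood of $x$. Cover $A$ by finitely many such neighborhoods and concatenate the lists. Property~1 is preserved, and the fields $Z$ add up.
\end{proof}

Let $\mathcal P_\Lambda$ be the space of all smooth $\Lambda$-positive maps $S^1\to M$. They need not be immersions.

\begin{thm}\label{hprinciple}
For every $(M,C)$ the inclusion $\mathcal P\subset\mathcal P_\Lambda$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
Both spaces are open in the space of smooth loops. Let $\gamma_k\in\mathcal P_\Lambda$, $k\in D^n$, $n\geq0$, be a smooth family with $\gamma_k\in\mathcal P$ for $k\in\p D^n$. It suffices to deform it into $\mathcal P$ through families of the same kind.

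The set $A$ of points $\gamma_k(t)$ with $\alpha(\gamma_k'(t))\leq0$ is compact and misses $\Lambda$. Apply Lemma~\ref{flows} to it. By compactness there is $\kappa_0>0$ with $\alpha(\gamma_k'+\kappa_0Z)>0$ for all $k$ and $t$.

{\em First we make $\alpha(\gamma_k')$ nonnegative.\/} The curve will drift along $Z$ for a short time, stop, and come back along a horizontal path. (Stopping the parametrization is also used in~\cite{MP}.) Choose smooth functions $\lambda_j(r)$, equal to $0$ for $r\leq(j-1)/q$ and to $1$ for $r\geq j/q$, and put
$$G_r(u)=G(\lambda_1(r)u_1,\dots,\lambda_q(r)u_q).$$
The flows are switched on one after another, so $r\mapsto G_r(u)(x)$, $r\in[0,1]$, is a horizontal path from $x$ to $G(u)(x)$.

For a large integer $N$ put $t_j=j/N$. Let $\theta$ be a smooth nondecreasing function with $\theta(t+1/N)=\theta(t)+1/N$, which goes from $t_j$ to $t_{j+1}$ on the first half of $[t_j,t_{j+1}]$ and is constant on the second half. On the second half let $r(t)$ go smoothly from $1$ to $0$, being constant near the ends. For $\rho\in[0,1]$ and $\kappa\in[0,\kappa_0]$ define
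$$
\gamma_{k,\rho,\kappa}(t)=
\begin{cases}
G\bigl(\rho a+\kappa(\theta(t)-t_j)v\bigr)\bigl(\gamma_k(\theta(t))\bigr)&\text{on the first half,}\\
G_{r(t)}\bigl(\rho a+\kappa v/N\bigr)\bigl(\gamma_k(t_{j+1})\bigr)&\text{on the second half.}
\end{cases}
$$
The pieces match because $G(\rho a)=G_0(u)=\id$, and all their $t$-derivatives vanish at the junctions. So these are smooth loops. They are horizontal on the second halves. On the first halves
$$
\alpha(\gamma'_{k,\rho,0})=\theta'\cdot\alpha(\gamma_k'),\qquad
\alpha(\gamma'_{k,1,\kappa})=\theta'\cdot\bigl(\alpha(\gamma_k'+\kappa Z)+O(1/N)\bigr),
$$
where $\gamma_k'$ and $Z$ are taken at the parameter $\theta(t)$ and the error is uniform. Fix $N$ so large that the last bracket is positive whenever $\kappa=\kappa_0$ or $k\in\p D^n$.

Deform $\gamma_k$ to $\gamma_k\circ\theta=\gamma_{k,0,0}$ by the linear homotopy from $\id$ to $\theta$. Then increase $\rho$ to $1$, and then increase $\kappa$ to $\kappa_0$. Denote the whole deformation by $F(k,\tau,t)$, $\tau\in[0,1]$.

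Let $V$ be a closed neighborhood of $\Lambda$ that misses $A$ and the supports of the $X_j$. All $G_r(u)$ are the identity near $V$. So near any moment when a curve of the deformation is in $V$, it is a nondecreasing reparametrization of a positive piece of $\gamma_k$. Consider the compact set
$$\Omega=F^{-1}(V)\cup\{k\in\p D^n\}\cup\{\tau=1\}.$$
We have shown that $\alpha(\p_tF)\geq0$ on $\Omega$, with strict inequality where $\theta'(t)>0$.

{\em Now we make the inequality strict on all of $\Omega$.\/} Fix a closed interval $I\subset S^1$ on which $\theta'>0$, and a vector field $R$ with $\alpha(R)=1$. Solve the linear equation
$$\p_ty+(L_R\alpha)(\p_tF)\,y=1$$
on a slight enlargement of the arc $S^1\setminus I$, with zero initial value, and cut the solution off inside $I$. This gives a function $y(k,\tau,t)$ defined for all $t\in S^1$. Put $F_\eta=\phi_R^{\eta y}(F)$. For $t\notin I$ we get
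$$\alpha(\p_tF_\eta)=\alpha(\p_tF)+\eta+O(\eta^2).$$
On the part of $\Omega$ where $t\in I$, the function $\alpha(\p_tF)$ has a positive minimum. Hence $\alpha(\p_tF_\eta)>0$ on $\Omega$ for small $\eta>0$. By compactness we also have $F_\eta^{-1}(\Lambda)\subset F^{-1}(V)$ for small $\eta$.

Thus all curves $F_\eta(k,\tau,\cdot)$ lie in $\mathcal P_\Lambda$, and they lie in $\mathcal P$ if $k\in\p D^n$ or $\tau=1$. By openness, letting $\eta$ decrease to $0$ joins the family $F_\eta(k,0,\cdot)$ to the original one through families of the required kind.
\end{proof}

\subsection{Computation of $m_\T$}
Regard $\gamma\in\T$ as a $1$-periodic map $\R\to M$. Let $\Sigma_\gamma\subset H_2(M)$ be the subgroup generated by the maps of $S^2$ into the strata met by $\gamma$.

\begin{defin}[of symmetries of $\gamma$]\label{symmetry}
A {\em symmetry\/} $z$ of $\gamma$ consists of
\begin{description}
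\item[1] a diffeomorphism $h$ of $\R$ with $h(t+1)=h(t)+1$;
\item[2] for every $t$, a homotopy class $z_t=z_{t+1}$ of paths from $\gamma(t)$ to $\gamma(h(t))$ in a stratum, the homotopies being taken in that stratum with fixed ends.
\end{description}
We require that over some neighborhood $I$ of each point of $\R$ there is a {\em band,\/} that is, a smooth map $b:[0,1]\times I\to M$ whose {\em tracks\/} $b(\cdot,t)$ belong to $z_t$.

Given $z$, choose $t_0<\dots<t_n=t_0+1$ and bands over the intervals $[t_{i-1},t_i]$. At each $t_i$, taken modulo $1$, choose a homotopy in the stratum between the two tracks there. These pieces form a singular annulus whose boundary curves are reparametrizations of $\gamma$. Close it up by a homotopy of parametrizations. We denote the class of the resulting singular torus by $\gamma\wedge z\in H_2(M)$.
\end{defin}

The definition refers only to $\gamma$ and to the strata. No transversality is required of the bands.

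\begin{thm}\label{main}
Let $C$ be any oriented plane field on an oriented $3$-manifold $M$, let $\T$ be any component of the space of transverse curves, and let $\gamma\in\T$. Then $\gamma\wedge z$ is well defined modulo $\Sigma_\gamma$, and $H(\T)$ is the union of the cosets $\gamma\wedge z+\Sigma_\gamma$. Consequently
$$m_\T=\gcd\{e_C([S]),\ e_C(\gamma\wedge z)\},$$
where $S$ runs over the embedded spheres that lie in a stratum met by $\gamma$, and $z$ runs over the symmetries of $\gamma$. A relative framing on $\T$ exists if and only if all these numbers are zero.
\end{thm}

\begin{proof}
{\em A local model.\/} Let $b_0,b_1$ be bands of $z$ defined near $t_0$, or on one side of $t_0$, and let $\gamma(t_0)$ lie in a leaf $L$. Their tracks at $t_0$ lift to paths with common ends in the universal cover of $L$. Take a box such that $B$ contains these paths in its interior. For $t$ close to $t_0$ the bands lift to maps $(\beta_0,c_0)$ and $(\beta_1,c_1)$ into $B\times J$, which agree for $s=0$ and for $s=1$.

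Every track stays in a stratum. So for fixed $t$ all the values $c_0(s,t)$ and $c_1(s,t)$ lie in one set $J_t$, which is either a point of $E$ or a component of $J\setminus E$. The set $B\times J_t$ is simply connected and is mapped into a stratum. Hence every path in it with the right ends represents $z_t$.

{\em The class $\gamma\wedge z$ is well defined modulo $\Sigma_\gamma$.\/} Take two sets of choices in~\ref{symmetry}. Pass to a common subdivision so fine that over each interval the two bands either lie in one open stratum or lift to a box as above. At both ends of each interval join the two tracks by a homotopy in the stratum, chosen inside $B\times J_t$ in the second case. The two bands and the two homotopies form a singular sphere. It lies in an open stratum, or it lies in a box and is homotopic into $L$. In both cases its class is in $\Sigma_\gamma$. The difference of the two tori is the sum of these spheres and of one more sphere for each subdivision point. The latter is made of four homotopies in one stratum, so its class is also in $\Sigma_\gamma$.

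{\em Every swept class has the form $\gamma\wedge z$.\/} Let $f$ be a loop in $\T$ based at $\gamma$. Since $f^*\alpha(\p_t)>0$, the kernel of $f^*\alpha$ is a line field whose integral curves are graphs $s\mapsto(s,h_s(t))$, where $h_0=\id$. The tracks of $b(s,t)=f(s,h_s(t))$ are horizontal, so by Lemma~\ref{strata} each lies in a stratum. They define a symmetry $z$ with $h=h_1$, and $[f]=\gamma\wedge z$.

{\em The classes in $\Sigma_\gamma$ are swept.\/} By Theorem~\ref{hprinciple} it is enough to sweep them by loops in $\mathcal P_\Lambda$. Start with the constant loop $f(s,t)=\gamma(t)$. If $\gamma$ meets an open stratum $O$, then $f$ maps a small disk of the torus into $O$. On this disk we can add to $f$ any sphere in $O$, since $\Lambda$-positivity imposes no condition there. A leaf is orientable, so it has $\pi_2=0$ unless it is a sphere. If $\gamma$ crosses a sphere leaf, we make the same change in the first coordinate of a box $S^2\times J$ and keep the second coordinate.

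{\em For every $z$, some representative of $\gamma\wedge z$ is swept.\/} Call a band $\Lambda$-positive if all the paths $b(s,\cdot)$ are. Such bands exist near every $t_0$. If $\gamma(t_0)\notin\Lambda$, any band will do. Otherwise lift a band to a map $(\beta,c)$ into a box and replace $c(s,t)$ by
$$(1-s)\,c(0,t)+s\,c(1,t).$$
This is again a band of $z$, because $J_t$ is convex. The curves $\gamma$ and $\gamma\circ h$ are positive, so the new vertical coordinate has positive $t$-derivative near $t_0$.

Two $\Lambda$-positive bands $b_0,b_1$ defined near $t_0$ can be patched. Their tracks at $t_0$ are homotopic. So over a short interval they are joined by a smooth family of bands $b_\lambda$, $\lambda\in[0,1]$. If $\gamma(t_0)\notin\Lambda$, we take this family in the open stratum. If $\gamma(t_0)\in\Lambda$, we take it of the form $(\beta_\lambda,(1-\lambda)c_0+\lambda c_1)$ in a box. Let $\chi(t)$ go from $0$ to $1$ inside the interval, and consider the band $b_{\chi(t)}(s,t)$. In the first case it misses $\Lambda$. In the second case the $t$-derivative of its vertical coordinate is
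$$(1-\chi)\,\p_tc_0+\chi\,\p_tc_1+\chi'\,(c_1-c_0).$$
The band meets $\Lambda$ only when $J_t$ is a point of $E$. There $c_0=c_1$ and $\p_tc_0,\p_tc_1>0$. So the patched band is $\Lambda$-positive.

After finitely many patchings we have a $1$-periodic $\Lambda$-positive band over $\R$. It is a path in $\mathcal P_\Lambda$ from $\gamma$ to $\gamma\circ h$. Close it up by the positive curves $\gamma\circ((1-s)h+s\id)$. This loop sweeps $\gamma\wedge z$, and by Theorem~\ref{hprinciple} it is homotopic to a loop in $\T$. The description of $H(\T)$ follows.

{\em The group $\Sigma_\gamma$ is generated by embedded spheres in the strata met by $\gamma$.\/} For leaves this is clear. For an open stratum $O$ we use the Sphere Theorem~\cite{Hempel}: if $O$ is an orientable $3$-manifold, then outside every proper $\pi_1(O)$-invariant subgroup of $\pi_2(O)$ there is a class of an embedded sphere. The elements of $\pi_2(O)$ homologous to sums of embedded spheres form an invariant subgroup containing all embedded spheres. So this subgroup is all of $\pi_2(O)$.
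\end{proof}

\subsection{The formula in terms of fundamental groups}
Two commuting elements $g,w$ of the fundamental group of a manifold determine a singular torus, up to adding spheres. We denote its homology class by $g\wedge w$.

The components of the preimages of strata in the universal cover $\wt M$ will be called the strata of $\wt M$. We say that $\Lambda$ is {\em essential\/} if $\pi_2(M)=0$, the strata of $\wt M$ are simply connected, and no $\Lambda$-positive path in $\wt M$ meets a leaf twice. Essential laminations of closed manifolds in the sense of Gabai and Oertel~\cite{GabaiOertel} have these properties. We use only the properties themselves.

\begin{thm}\label{groups}
Let $\gamma\in\T$.
\begin{description}
\item[1] Suppose that $\gamma$ lies in a component $O$ of $M\setminus\Lambda$ and represents $g\in\pi_1(O)$. Then $m_\T$ is the greatest common divisor of the values of $e_C$ on the embedded spheres in $O$ and on the classes $g\wedge w$, where $w$ runs over the centralizer of $g$ in $\pi_1(O)$.
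\item[2] Suppose that $\Lambda$ is essential and that $\gamma$ meets it. Let $\wt\gamma:\R\to\wt M$ be a lift, with $\wt\gamma(t+1)=g\wt\gamma(t)$. Let $\Gamma$ be the group of deck transformations that commute with $g$ and map the set of strata met by $\wt\gamma$ onto itself. Then
$$m_\T\Z=\{e_C(g\wedge w)\mid w\in\Gamma\}.$$
\end{description}
\end{thm}

\begin{proof}
In case~1 every torus $\gamma\wedge z$ lies in $O$ and contains $\gamma$, so it has the form $g\wedge w$. Conversely, a smooth torus $g\wedge w$ in $O$ that starts at $\gamma$ is a band of a symmetry with $h=\id$. So~1 follows from Theorem~\ref{main}.

In case~2 we have $\Sigma_\gamma=0$. Let $z$ be a symmetry. The lift of $z_t$ starting at $\wt\gamma(t)$ ends at $w\wt\gamma(h(t))$ for a deck transformation $w$. The existence of bands shows that $w$ does not depend on $t$, and periodicity gives $gw=wg$. The curves $\wt\gamma$ and $w\wt\gamma$ meet the same strata. Thus $w\in\Gamma$ and $\gamma\wedge z=g\wedge w$.

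{\em It remains to show that every $w\in\Gamma$ comes from a symmetry.\/} A $\Lambda$-positive path in $\wt M$ cannot leave an open stratum and return to it. Otherwise we could close it up in that stratum, run around it twice, and meet a leaf twice. Hence the set
$$I_t=\{t'\mid w\wt\gamma(t')\text{ lies in the stratum of }\wt\gamma(t)\}$$
is a point if $\gamma(t)\in\Lambda$ and an open interval otherwise. Also $I_{t+1}=I_t+1$.

Near each $t_0$ there is a smooth function $h_0$ with $h_0(t)\in I_t$. If $\gamma(t_0)\notin\Lambda$, take a constant. If $\gamma(t_0)\in\Lambda$, take a box, lifted to $\wt M$, that contains the points where $\wt\gamma$ and $w\wt\gamma$ cross the leaf. Define $h_0$ by $c(w\wt\gamma(h_0(t)))=c(\wt\gamma(t))$; then $h_0'>0$.

Patch these functions by a periodic partition of unity. We get a smooth $h$ with $h(t)\in I_t$ and $h(t+1)=h(t)+1$. On $\gamma^{-1}(\Lambda)$ the local functions have equal values, so $h'>0$ there. It follows that $h$ takes the left and right ends of each complementary interval to the left and right ends of the corresponding $I_t$. Modulo $1$, only finitely many of these intervals contain a point with $h'\leq0$. Changing $h$ in their interiors makes it a diffeomorphism.

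Let $z_t$ be the projection of the unique class of paths from $\wt\gamma(t)$ to $w\wt\gamma(h(t))$ in their common stratum. Bands clearly exist in open strata. In a box as above, $h(t)$ and $h_0(t)$ both lie in $I_t$. So the vertical coordinates of the two ends of $z_t$ are equal or lie in one component of $J\setminus E$. We get a band by interpolating them linearly and joining the $B$-coordinates by a smooth family of paths.
\end{proof}

\begin{rem}\label{surface}
The symmetries are also easy to list when $\Lambda$ is a properly embedded surface, compressible or not. This covers every real analytic nonintegrable $C$: if local leaves accumulated, the analytic form $\alpha\wedge d\alpha$ would vanish identically.

Let $Q$ be $M$ cut along $\Lambda$. Suppose that $\Lambda$ cuts $\gamma$ into $n\geq1$ arcs $\gamma_i$ going from $x_i$ to $x_{i+1}$, $i\in\Z/n$. The map $h$ shifts the crossings by some $k\in\Z$. Between two consecutive crossings, $z_t$ is determined by its value at either of them. So, up to the choice of $h$, a symmetry is an integer $k$ together with classes of paths $a_i$ in $\Lambda$ from $x_i$ to $x_{i+k}$ such that
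$$a_i^+\gamma_{i+k}\simeq\gamma_i\,a_{i+1}^-\quad\text{in }Q.$$
Here $a^\pm$ are the copies of $a$ on the two sides of $\Lambda$. The torus $\gamma\wedge z$ is made of these $n$ homotopies.
\end{rem}

\begin{cor}\label{all}
If $e_C$ vanishes on all embedded spheres and tori, then every $\T$ has a relative framing. If $\Lambda=\emptyset$, in particular if $C$ is contact, the converse holds.
\end{cor}

\begin{proof}
The first part is the argument used for tight structures in~\cite{Chernov}. By Gabai~\cite[Corollary~6.18]{Gabai}, the class of a singular torus in a compact oriented $3$-manifold is a sum of classes of embedded spheres and tori. Apply this to a compact neighborhood of a swept torus.

If $\Lambda=\emptyset$, every embedded torus is a loop in $\mathcal P_\Lambda$. By Theorem~\ref{hprinciple} its class lies in some $H(\T)$. By Theorem~\ref{main} the classes of spheres lie in every $H(\T)$.
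\end{proof}

Each of the three conditions of~\cite{Chernov} implies the hypothesis of the Corollary; for tight structures this is Eliashberg's theorem~\cite{Eliashberg}. When the hypothesis fails, Theorems~\ref{main} and~\ref{groups} single out the components that still have a relative framing. For contact $C$ these are the components to which Chernov's isomorphism~\cite[Section~3]{Chernov} between Vassiliev invariants of transverse and of framed knots applies.

\section{Foliations and examples}

\subsection{Relative framing of knots transverse to a foliation}
Every oriented plane field on a closed oriented $3$-manifold is homotopic to a foliation, by Wood~\cite{Wood}. So the Euler class of a foliation can be nonzero on embedded spheres and tori. We show that, with one exception, it is nevertheless zero on all swept tori. For foliations without Reeb components this also follows from Thurston's inequality~\cite{Thurston} and Corollary~\ref{all}.

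\begin{prop}\label{selfintersection}
Let $C$ be integrable. Suppose that $\pi_2(M)=0$ and that no transverse curve is null-homotopic. Then $m_\T=0$ for every $\T$.
\end{prop}

\begin{proof}
Let $f:T^2\to M$ be a loop in $\T$. Suppose first that $f$ is not $\pi_1$-injective; this case is treated as in~\cite{Chernov}. Some finite cover of $T^2$ contains an essential simple closed curve whose image is null-homotopic. Compressing along it shows that a nonzero multiple of $[f]$ is spherical, hence zero. So $e_C([f])=0$.

Now let $f$ be $\pi_1$-injective. Then its lift $\wt f:\R^2\to\wt M$ is proper. Consider
$$W=\{(x,y)\in\R^2\times\wt M\mid y\text{ lies in the leaf of }\wt f(x)\}.$$
There are no closed transversals in $\wt M$, so a positive arc in $\wt M$ meets each leaf at most once. Given $(x_0,y_0)\in W$, take a box containing $\wt f(x_0)$ and $y_0$. Its slices lie in distinct leaves, so near $(x_0,y_0)$ the set $W$ is given by the equation $c(y)=c(\wt f(x))$. Thus $W$ is a $4$-dimensional submanifold, and $W\to\R^2$ is a submersion with oriented fibers. The diagonal action of $\Z^2$ is free and proper, so $W/\Z^2$ is an oriented $4$-manifold.

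The kernel of $\wt f^*\alpha$ is spanned by a $\Z^2$-invariant vector field whose $\p_s$-component is $1$. Let $\psi^r$ be its flow. The map $\wt f$ takes flow lines into leaves. So the formula
$$\sigma_r(x)=\bigl(x,\wt f(\psi^r(x))\bigr),\qquad r\in\R,$$
defines a family of sections of $W/\Z^2\to T^2$. The normal bundle of $\sigma_0$ is $f^*C$. Hence $e_C([f])$ equals the intersection number $\sigma_0\cdot\sigma_0=\sigma_0\cdot\sigma_r$.

If $\sigma_0$ and $\sigma_r$ meet, then $\wt f(\psi^r(x))=\wt f(x)$ for some $x\in[0,1]^2$. Then $\psi^r(x)$ lies in the compact set $\wt f^{-1}(\wt f([0,1]^2))$. But $\psi^r$ increases the coordinate $s$ by $r$. So the two sections are disjoint for large $r$, and $e_C([f])=0$.
\end{proof}

\begin{thm}\label{foliation}
Let $M$ be closed and let $C$ be integrable. If $(M,C)$ is $S^2\times S^1$ foliated by spheres, then $m_\T=2$ for every $\T$. In all other cases every $\T$ has a relative framing.
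\end{thm}

\begin{proof}
If some leaf is a sphere, then by Reeb's global stability theorem $(M,C)$ is $S^2\times S^1$ foliated by spheres. A leaf generates $H_2(M)$ and $e_C$ takes the value $2$ on it. So $m_\T=2$ by Theorem~\ref{main}.

Assume that no leaf is a sphere. Positive paths cross the boundary torus of a Reeb component in one direction only. Hence closed transversals miss these tori, and a compact positive arc that meets the interior of a Reeb component has an end in that interior. The interiors of Reeb components are disjoint unions of leaves, and finitely many compact positive arcs meet all leaves. So there are only finitely many Reeb components.

Let $f$ be a loop in $\T$. If its image lies in a Reeb component, then $[f]=0$. Otherwise the image lies in a component $Y$ of the complement of all Reeb components. The closure of $Y$ is a compact manifold bounded by leaves, with no Reeb components and no sphere leaves. Novikov's theorem (\cite{Novikov}, see also~\cite[Chapter~9]{CandelConlon}) says that a compact oriented $3$-manifold with such a cooriented foliation has $\pi_2=0$ and has no null-homotopic closed transversals. Proposition~\ref{selfintersection}, applied to $Y$, gives $e_C([f])=0$.
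\end{proof}

\subsection{Examples}\label{examples}
A plane field on a closed manifold that is tangent to a closed surface $S$ has arbitrarily small perturbations with $\Lambda=S$. Indeed, write $\alpha\wedge d\alpha=\mu\,\mathrm{vol}$. On $\Lambda$ we have $\mu=0$ and $d\mu|_C=0$, which is a condition of codimension three on the $2$-jet of $\alpha$. Add to $\alpha$ a small generic form multiplied by a function vanishing exactly on $S$. By Thom's transversality theorem the condition now holds only at isolated points of $M\setminus S$. So the only leaves are the components of $S$.

\begin{emf}{\em The answer depends on $\Lambda$ and not only on $e_C$.\/}
Let $T^3$ have coordinates $(x_1,x_2,x_3)$ and let $k\geq1$. Choose a map $\nu:T^3\to S^2$ that does not depend on $x_1$, has degree $k$ on the $(x_2,x_3)$-torus, equals $\p_{x_3}$ on $T_0=\{x_3=0\}$, and equals $-\p_{x_3}$ on $T_1=\{x_3=1/2\}$. The Euler class of $\nu^\perp$ is $2k$ on the $(x_2,x_3)$-torus and $0$ on the other two coordinate tori.

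Perturb $\nu^\perp$ so that $\Lambda=T_0\cup T_1$. The two leaves are cooriented in opposite directions, so no transverse curve meets them. Every swept class is then a multiple of $[T_0]$, and all components have relative framings.

Now perturb $\nu^\perp$ so that $\Lambda=T_0$. By Theorem~\ref{hprinciple} there is a positive curve $\gamma$ in the class $(0,0,1)$. Its lift meets all the strata of $\R^3$. So Theorem~\ref{groups} applies with $\Gamma=\Z^3$ and gives $m_\T=2k$. The two plane fields can be taken arbitrarily $C^\infty$-close to each other.
\end{emf}

\begin{emf}{\em Embedded tori do not suffice.\/}
In view of Corollary~\ref{all}, one might hope that it is always enough to test $e_C$ on the embedded spheres in the strata and on the embedded tori fibered by $\Lambda$-positive circles. This is false even for closed $M$.

Write $S^3=H_1\cup(F_2\times[0,1])\cup H_2$, where $F_2$ is a closed surface of genus two and $H_i$ is a ball $B_i$ with two $1$-handles. Remove the interiors of $B_1$ and $B_2$, and glue $\p B_1$ to $\p B_2$ to obtain $M=S^2\times S^1$. Do this so that, on the resulting sphere $S_0$, the feet of the handles of $H_1$ lie in the northern hemisphere and those of $H_2$ lie in the southern one. Let $S$ be $S_0$ tubed along the four handles. It has genus four, and $[S]=[S_0]$ generates $H_2(M)$.

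In a trivialization of $TM$ the Gauss map $S\to S^2$ extends to $M$, because maps $M\to S^2$ can have any degree on $S$. So there is a plane field $C$ with $\Lambda=S$. It has $e_C([S])=\chi(S)=-6$.

The complement of $S$ is $F_2\times(0,1)$ with four $1$-handles. It is homotopy equivalent to a wedge of $F_2$ and four circles, so all spheres and tori in it are null-homologous. Let $T$ be an embedded torus containing a $\Lambda$-positive circle that meets $S$. This circle has zero intersection number with $T$ and nonzero intersection number with $S$, so $[T]=0$. Thus $e_C$ passes the proposed test.

By Theorem~\ref{hprinciple} there is a positive curve $\gamma$ that crosses $S$ once. Let $a$ be a loop in $S$, based at the crossing, that is freely homotopic to the equator of $S_0$. The equator bounds the southern hemisphere in $\p H_1$ and the northern one in $\p H_2$. So $a^+$ and $a^-$ are both null-homotopic in $Q$, and by Remark~\ref{surface} the loop $a$ defines a symmetry $z$. The two hemispheres give $\gamma\wedge z=\pm[S_0]$. Therefore $m_\T=6$.

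The leaf in this example is compressible. We do not decide here whether embedded tori suffice when $\Lambda$ is essential.
\end{emf}

\begin{emf}{\em Theorem~\ref{foliation} needs $M$ to be closed.\/}
Let $p_1,p_2\in S^2$ be distinct points, and let $I_1,I_2$ be proper closed arcs that cover $S^1$. Put
$$M=(S^2\times S^1)\setminus\bigl((\{p_1\}\times I_1)\cup(\{p_2\}\times I_2)\bigr),\qquad C=TS^2 .$$
No leaf is a sphere. Choose a smooth map $\varphi:S^1\times S^1\to S^2$ of degree one such that $\varphi^{-1}(p_i)$ is a single point, whose second coordinate is outside $I_i$. Then $f(s,t)=(\varphi(s,t),t)$ is a loop of transverse curves in $M$, and $e_C([f])=2$. So its component has no relative framing.
\end{emf}

\end{document}
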